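\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the crossover for the bad configurations\\
of random walk in random scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random walk on $\Z$ pauses with probability $\eps$, and otherwise steps to
the right with probability $p$ and to the left with probability $1-p$. On its
way it reads an independent fair two-coloring of $\Z$. A sequence of colors is
bad if it is a discontinuity point of the law of the first color read, given
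all later ones. Blach\`ere, den Hollander and Steif proved that no sequence is
bad when $(p,\eps)$ is close to $(1,0)$, that every sequence is bad when
$\eps=0$ and $\frac12<p<\frac45$, and that some but not all sequences are bad
when $\eps=0$ and $p=\frac12$.

We give a short and elementary proof of this theorem. For the first statement
we exchange two independent copies of the process at their first common cut
time, which also gives a larger range of $p$. For the second we append a color
record along which the walk can turn only twice.
\end{abstract}

\section{Introduction}

\subsection{The random color record}

Fix $p\in[\frac12,1]$ and $\eps\in[0,1)$, and put
\[
q:=1-p,\qquad a:=p(1-\eps),\qquad b:=q(1-\eps).
\]
Let $X=(X_t)_{t\ge1}$ be i.i.d.\ steps, equal to $+1$, $-1$, $0$ with
probabilities $a$, $b$, $\eps$. Independently of $X$, give each site $z\in\Z$
a color $C_z\in\{B,W\}$ by tossing a fair coin. The \emph{walk} and its
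\emph{color record} are
\[
S_t:=X_1+\dots+X_t,\qquad Y_t:=C_{S_t},\qquad t\ge0 .
\]
We write $Y_i^j$ for $(Y_i,\dots,Y_j)$, and likewise for other sequences. By
translation invariance of the coloring,
\begin{equation}\label{shift}
\bigl((X_{t+1})_{t\ge1},\,(C_{S_1+z})_{z\in\Z}\bigr)
\text{ is independent of $X_1$ and has the law of $(X,C)$.}
\end{equation}
In particular, $Y$ is stationary.

Does the law of $Y_0$ given $Y_1,Y_2,\dots$ depend continuously on the
conditioning? The analogous question for an observer who sees the steps as well
as the colors was treated in \cite{HSW}; see \cite{HS} for a survey of the
model. For the colors alone, Blach\`ere, den Hollander and Steif \cite{BHS}
found that the answer changes with the drift. The purpose of this paper is to
give a simpler proof of their theorem. No result from the literature is used in
the proof.

\subsection{Good and bad configurations}

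Let $\Omega:=\{B,W\}^{\N}$. A \emph{word} is a finite sequence of colors. Every
word $y=y_1^n$ has positive probability of being read, since the walk may step
to the right throughout. So we can define
\[
\P_y:=\P(\,\cdot\mid Y_1^n=y),\qquad h(y):=\P_y(Y_0=B).
\]

\begin{definition}\label{bad}
A configuration $\eta\in\Omega$ is \emph{bad} if, for some $\delta>0$ and every
$m$, there is a word $y$ of some length $n>m$ that begins with $\eta_1^m$ and
satisfies $|h(y)-h(\eta_1^n)|\ge\delta$. Otherwise $\eta$ is \emph{good}. The
set of bad configurations is denoted by $\B$.
\end{definition}

This is Definition 1.1 of \cite{BHS}, and Proposition 1.2 there identifies $\B$
with the set of unavoidable discontinuities of the conditional law of $Y_0$. To
prove badness, we may compare words of different lengths.

\begin{lemma}\label{osc}
Let $\eta\in\Omega$ and $\delta>0$. Suppose that for every $m$ there are words
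$y,\bar y$ beginning with $\eta_1^m$ such that $h(y)-h(\bar y)\ge2\delta$. Then
$\eta$ is bad.
\end{lemma}

\begin{proof}
For each word $v$, $h(v)$ is a weighted average of $h(vB)$ and $h(vW)$. We can
therefore lengthen $y$ without decreasing $h$, and $\bar y$ without increasing
$h$, until both have the same length $n>m$. One of the two values then differs
from $h(\eta_1^n)$ by at least $\delta$.
\end{proof}

\subsection{Weights, and the origin of the value $\frac45$}

A \emph{path} $s=s_0^n$ is a possible value of $S_0^n$. Write $\P(s)$ for its
probability and $R(s)$ for the number of distinct sites among $s_1,\dots,s_n$.
Call $s$ \emph{compatible} with the word $y=y_1^n$ if it reads $y$ at times
$1,\dots,n$ on some coloring. In that case $y$ prescribes the colors of $R(s)$
sites, so
\begin{equation}\label{weight}
\P(S_0^n=s,\ Y_1^n=y)=\P(s)\,2^{-R(s)} .
\end{equation}
We call the right-hand side the \emph{weight} of $s$. Under $\P_y$, the walk
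picks a compatible path with probability proportional to its weight.

The path that makes $3L$ steps to the right has weight $(p^3/8)^L$ when
$\eps=0$. The path that makes $L$ steps to the right, $L$ to the left and $L$
to the right has weight of order $(p^2q/2)^L$. The second rate is the larger
one exactly when $p<\frac45$. This comparison is the only use we make of the
value $\frac45$.

\subsection{Main theorem}

\begin{theorem}\label{main}
\textup{(i)} If $60b+15\eps<a$, then $\B=\varnothing$.

\textup{(ii)} If $\eps=0$ and $\frac12<p<\frac45$, then $\B=\Omega$.

\textup{(iii)} If $\eps=0$ and $p=\frac12$, then
$\B\notin\{\varnothing,\Omega\}$.
\end{theorem}

The condition in (i) defines an open neighborhood of $(1,0)$ in the set of
parameters $(p,\eps)$, and this neighborhood contains
$(\frac{60}{61},1]\times\{0\}$. Theorem 1.3 of \cite{BHS} consists of (ii),
(iii), and (i) for a neighborhood containing $(p_*,1]\times\{0\}$, where
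$p_*=1/(1+5^512^{-6})=0.9989\ldots$ (quoted there as $\approx0.997$). Since
$\frac{60}{61}=0.9836\ldots$, Theorem \ref{main} contains that result. We do
not address the conjecture in \cite{BHS} that $\B=\varnothing$ for all
$p>\frac45$.

The proof relates to earlier work as follows.

\emph{Part} (i). From \cite{BHS} we take the factorization at a cut time, the
count of cut times, and the comparison with the straight path. In \cite{BHS},
continuity is deduced from a criterion on all dense sets of potential cut
times, which is then checked by a last-visit decomposition and Cram\'er's
theorem. We replace these steps by a symmetry and one geometric series.
Exchanging parts of two independent samples is the idea behind van den Berg's
disagreement percolation \cite{vdB}.

\emph{Part} (ii). The plan of making the walk sweep back over its starting
point while it reads $WWBBWWBB\cdots$, and of controlling its orientation by
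the parity of the number of turns, is from \cite{BHS}. The special role of this
periodic coloring appears earlier in scenery reconstruction; see Matzinger
\cite[Section 2.2]{M}. The record used in \cite{BHS} has an unbounded number of
stretches of increasing length. Ours has three, so that the estimate reduces to
comparing a few explicit numbers.

\emph{Part} (iii). The bad configuration is the one in \cite{BHS}, but the
ratio test replaces the spectral asymptotics for a walk confined to an
interval. For the good configuration we keep the folding comparison of
\cite[Section 4.2]{BHS}, applied to a configuration with dyadic spacing.

Parts (i), (ii) and (iii) are proved in Sections \ref{S2}, \ref{S3} and
\ref{S4}, respectively.

\section{$\B=\varnothing$ for $60b+15\eps<a$}\label{S2}

Section \ref{S2.1} derives Theorem \ref{main}(i) from two lemmas, whose proofs
follow in Sections \ref{S2.2} and \ref{S2.3}.

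\subsection{Proof of Theorem \ref{main}(i): Two lemmas}\label{S2.1}

\begin{definition}
A time $k\in\{0,\dots,n-1\}$ is a \emph{cut time} of the path $s_0^n$ if
$s_i<s_j$ whenever $i\le k<j$.
\end{definition}

Fix words $y,\bar y$ of length $n$ whose first $m$ letters agree. Let
$(\bar S,\bar Y)$ be an independent copy of $(S,Y)$, with its own coloring, and
put
\[
E:=\{Y_1^n=y,\ \bar Y_1^n=\bar y\}.
\]
Let $T$ be the first common cut time of $S_0^n$ and $\bar S_0^n$, with $T:=n$
if there is none.

\begin{lemma}\label{swap}
$|h(y)-h(\bar y)|\le\P(T>m\mid E)$.
\end{lemma}

\begin{lemma}\label{tail}
For $\lambda\ge1$ and $0\le k\le n$,
\[
\P(T=k\mid E)\le\rho^k,\qquad\text{where }
\rho:=\frac1\lambda\Bigl(1+\frac{4\lambda^3b+2\lambda\eps}{a}\Bigr)^2 .
\]
\end{lemma}

Take $\lambda=(6/5)^2$. Then $4\lambda^3<12$ and $2\lambda<3$, while our
assumption says that $(12b+3\eps)/a<1/5$. Hence $\rho<1$, and the two lemmas
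give
\[
|h(y)-h(\bar y)|\le\frac{\rho^{m+1}}{1-\rho}.
\]
This tends to $0$ as $m\to\infty$, uniformly in $n,y,\bar y$. So every
configuration is good. \qed

\subsection{Proof of Lemma \ref{swap}}\label{S2.2}

For $k<n$, let $M_k$ be the event that $S_k=\max_{t\le k}S_t$ and
$\bar S_k=\max_{t\le k}\bar S_t$. Let $M_n$ be the sure event. For
$0\le k\le n$ we have $E\cap\{T=k\}=A_k\cap G_k$, where
\begin{align*}
A_k&:=M_k\cap\{Y_1^k=y_1^k,\ \bar Y_1^k=\bar y_1^k\}
      \cap\{S_0^k\text{ and }\bar S_0^k\text{ have no common cut time}\},\\
G_k&:=\{S_t>S_k,\ \bar S_t>\bar S_k,\ Y_t=y_t,\ \bar Y_t=\bar y_t
      \text{ for all }k<t\le n\}.
\end{align*}
Here we use that if $k$ is a cut time of $s_0^n$, then the earlier cut times of
$s_0^n$ are those of $s_0^k$.

The event $G_k$ depends only on the steps after time $k$ and on the colors
strictly to the right of $S_k$ and of $\bar S_k$, as seen from these sites. If
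$k<n$, then on $M_k$ none of these colors has been read by time $k$. If $k=n$,
then $G_k$ is the sure event. Therefore
\begin{equation}\label{factor}
\P(H\cap G_k)=\P(H)\,\P(G_k)
\end{equation}
for every event $H\subseteq M_k$ determined by
$(S_0^k,Y_0^k,\bar S_0^k,\bar Y_0^k)$. In particular, for colors $c,\bar c$,
\[
\P(E,\ T=k,\ Y_0=c,\ \bar Y_0=\bar c)
=\P(A_k,\ Y_0=c,\ \bar Y_0=\bar c)\,\P(G_k).
\]
For $k\le m$ the event $A_k$ is invariant under exchanging the two copies, so
this expression is symmetric in $c$ and $\bar c$. The contributions of
$\{T\le m\}$ thus cancel in
\[
h(y)-h(\bar y)=\P(Y_0=B,\ \bar Y_0=W\mid E)-\P(Y_0=W,\ \bar Y_0=B\mid E),
\]
which proves the lemma. \qed

\subsection{Proof of Lemma \ref{tail}}\label{S2.3}

Apply \eqref{factor} to the event that both walks begin with $k$ steps to the
right, reading $y_1^k$ and $\bar y_1^k$. This gives
$\P(E)\ge(a/2)^{2k}\,\P(G_k)$, and so
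\begin{equation}\label{straight}
\P(T=k\mid E)=\frac{\P(A_k)\,\P(G_k)}{\P(E)}\le(2/a)^{2k}\,\P(A_k).
\end{equation}

Consider a path $s=s_0^k$ with $\ell=\ell(s)$ left steps and $z=z(s)$ pauses.
Since $R(s)\ge s_k=k-2\ell-z$,
\begin{equation}\label{relweight}
(2/a)^k\,\P(s)\,2^{-R(s)}\le(4b/a)^{\ell}\,(2\eps/a)^{z}.
\end{equation}
Moreover, at most $3\ell+z$ of the times $0,\dots,k-1$ fail to be cut times of
$s$. Indeed, a right step starts at a cut time unless its edge is also crossed
leftwards, and an edge that is crossed leftwards $j\ge1$ times is crossed
rightwards at most $j+1\le2j$ times.

Two paths $s,\bar s$ of length $k$ with no common cut time therefore satisfy
\[
\lambda^{3\ell(s)+z(s)+3\ell(\bar s)+z(\bar s)-k}\ge1 .
\]
Expand $\P(A_k)$ by \eqref{weight}, insert this factor, use \eqref{relweight},
and extend the sum to all pairs of paths of length $k$. The result is
\[
(2/a)^{2k}\,\P(A_k)\le\lambda^{-k}
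\Bigl[\sum_s(4\lambda^3b/a)^{\ell(s)}(2\lambda\eps/a)^{z(s)}\Bigr]^2=\rho^k .
\]
Together with \eqref{straight}, this proves the lemma. \qed

\section{$\B=\Omega$ for $\eps=0$ and $\frac12<p<\frac45$}\label{S3}

From now on $\eps=0$. A path \emph{turns} at time $t$ if $s_{t-1}=s_{t+1}$. A
time $t\in\{2,\dots,n-1\}$ is a \emph{pivot} of the word $y_1^n$ if
$y_{t-1}=y_{t+1}$. A site is a \emph{defect} of a coloring if its two neighbors
have the same color. We need two observations.

\begin{itemize}
\item[(I)] A word of given length is determined by its letters at two
consecutive times and its set of pivots, and these data can be prescribed
freely. The same holds for a coloring and its defects.
\item[(II)] A path reads the same color at times $t-1$ and $t+1$ if and only if
at time $t$ it turns or is on a defect. Indeed, if it does not turn, then
$s_{t-1}$ and $s_{t+1}$ are the two neighbors of $s_t$.
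\end{itemize}
So at a time that is not a pivot of its record, the walk neither turns nor is
on a defect. As long as it avoids the defects, it turns exactly at the pivots.

Let $D$ be the event that $S_1$ is a defect. By (II), $Y_0\ne Y_2$ if and only
if $X_1=X_2$ and $D$ fails. By \eqref{shift}, $X_1$ is independent of
$(X_2,1_D,Y_1^n)$. Hence, for every word $y$ of length at least $2$,
\begin{equation}\label{key}
\P_y(Y_0\ne y_2)=p\,\P_y(D^c,\ X_2=+1)+q\,\P_y(D^c,\ X_2=-1).
\end{equation}

\begin{lemma}\label{zigzag}
Let $\frac12\le p<\frac45$, and let $u$ be a word of length $m\ge2$ with $j$
pivots. For $L\ge2m$, let $y(L)$ be the word of length $3L$ that begins with
$u$ and whose only pivots from time $m$ on are $L$ and $2L$. Then
\[
\lim_{L\to\infty}\P_{y(L)}(Y_0\ne u_2)=
\begin{cases}p&\text{if $j$ is even},\\ q&\text{if $j$ is odd}.\end{cases}
\]
\end{lemma}

\begin{proof}[Proof of Theorem \textup{\ref{main}(ii)}]
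Let $\eta\in\Omega$ and $m\ge2$. Time $m$ is a pivot of exactly one of the
words $\eta_1^mB$ and $\eta_1^mW$, and their other pivots coincide. By Lemma
\ref{zigzag}, $\eta_1^m$ has extensions on which $h$ is arbitrarily close to
$p$, and others on which it is arbitrarily close to $q$. Since $p>q$, Lemma
\ref{osc} shows that $\eta$ is bad.
\end{proof}

\begin{proof}[Proof of Lemma \textup{\ref{zigzag}}]
1. By (II), a path compatible with $y(L)$ can turn only at the times
$1,\dots,m-1$, $L$ and $2L$. So there are at most $2^{m+2}$ such paths, and
each keeps a fixed direction during each of the time intervals $[m,L]$,
$[L,2L]$ and $[2L,3L]$. Call this triple of directions its \emph{type}.

Changing the first $m$ steps of a path changes $\P(s)$ by a factor of at most
$(p/q)^m$, and $R(s)$ by at most $4m$. Hence, up to a factor bounded away from
$0$ and $\infty$ uniformly in $L$, the weight of a compatible path is $w^L$,
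with $w$ given by
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{type}&(+,-,+)&(+,+,-)\text{ or }(-,+,+)&(+,+,+)\\ \hline
w&p^2q/2&p^2q/4&p^3/8
\end{array}
\]
For the mirror images of these four types, exchange $p$ and $q$.

A compatible path of type $(+,-,+)$ exists. Indeed, take a path $s$ that turns
exactly at the pivots of $y(L)$, reflected if necessary, and the coloring
without defects that has colors $u_1,u_2$ at $s_1,s_2$. By (I) and (II), $s$
reads $y(L)$.

Since $q\le p<4q$, the value $p^2q/2$ is strictly larger than that of every
other type, except for a tie with $(-,+,-)$ when $p=\frac12$. The number of
compatible paths is bounded. So, with $\P_{y(L)}$-probability tending to $1$,
the type is $(+,-,+)$ if $p>\frac12$, and is $(+,-,+)$ or its mirror image if
$p=\frac12$.

\smallskip
2. Suppose that the walk reads $y(L)$ and has type $(+,-,+)$. Then
$S_L\ge S_m+m$ and $S_{2L}=S_m-m$. The sites $S_1,\dots,S_m$ lie within
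distance $m-1$ of $S_m$, so each is visited again strictly between times $L$
and $2L$, where there is no pivot. By (II), none of them is a defect. Thus $D$
fails, and during the times $2,\dots,m$ the walk turns exactly at the $j$
pivots of $u$. As $X_{m+1}=+1$, we get $X_2=(-1)^j$.

For $p>\frac12$ the claim now follows from \eqref{key}. For $p=\frac12$, $D$
fails for the mirror type as well, and \eqref{key} gives the limit $\frac12$.
\end{proof}

\section{$\B\notin\{\varnothing,\Omega\}$ for $\eps=0$ and $p=\frac12$}
\label{S4}

Let $p=\frac12$, and let $\eta$ be the configuration that begins with $BB$ and
whose pivots are $2,4,8,16,\dots$. Theorem \ref{main}(iii) follows from the two
claims
\begin{equation}\label{claims}
BBB\cdots\text{ is bad},\qquad\eta\text{ is good}.
\end{equation}

\subsection{Proof that $BBB\cdots$ is bad}

Let $B^n$ be the word with $n$ letters $B$, and put $\pi_n:=\P(Y_1^n=B^n)$. By
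stationarity, $h(B^n)=\pi_{n+1}/\pi_n$. The record is black up to time $2k$ if
the sites $-1,0,1$ are black and $S_2=S_4=\dots=S_{2k}=0$. Hence
$\pi_{2k}\ge2^{-3-k}$, which forces
\[
\limsup_{n\to\infty}h(B^n)\ge2^{-1/2}>\tfrac12 .
\]
On the other hand, by Lemma \ref{zigzag} every $B^m$ has extensions on which
$h$ is arbitrarily close to $\frac12$. Now apply Lemma \ref{osc}. \qed

\subsection{Proof that $\eta$ is good}

Let $m=2^K$ with $K\ge2$, and let $y=y_1^n$ be any word that begins with
$\eta_1^m$. Let $N$ be the event that the walk does not turn at any of the
times $2,\dots,m-1$. We show that
\begin{equation}\label{DN}
\P_y(D)\le\P_y(N)\le1/K .
\end{equation}
By \eqref{key}, this gives $|h(y)-\frac12|=\frac12\P_y(D)\le1/(2K)$ uniformly
in $y$, so that $\eta$ is good.

\smallskip
1. Suppose that the walk reads $y$ and that $N$ fails. Let $t$ be its first
turn after time $1$. Then $t$ is a pivot, hence a power of $2$ with $2t\le m$.
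There is no pivot strictly between $t$ and $2t$, so the walk retraces its steps
and $S_{2t-1}=S_1$. As $2t-1$ is not a pivot, $S_1$ is not a defect. This
proves the first inequality in \eqref{DN}.

\smallskip
2. Let $s$ be a path in $N$ that reads $y$ on some coloring, and fix that
coloring. We identify paths that are translates of each other. For
$t\in\{2,4,8,\dots,m/2\}$, let $s^{(t)}$ be the path that has the same
positions as $s$ from time $t$ on, and whose turns are those of $s$ together
with the pivots $2,4,8,\dots,t$. We claim that $s^{(t)}$ is compatible with $y$
and that $R(s^{(t)})\le R(s)$.

By symmetry, assume that $s$ moves to the right during $[1,m]$. It visits the
sites of $J:=\{s_t+1,\dots,s_t+t/2\}$ strictly between times $t$ and $2t$, so
$J$ contains no defect. Followed backwards from time $t$ to time $1$, the path
$s^{(t)}$ makes $t/2$ steps to the right, then $t/4$ to the left, then $t/8$ to
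the right, and so on. It is therefore in $J$ at the times $1,\dots,t-1$, which
gives $R(s^{(t)})\le R(s)$. By (II), the word that it reads has the same pivots
as $y$ up to time $t$. This word agrees with $y$ from time $t$ on, so by (I) it
equals $y$. The claim follows.

All paths of length $n$ have probability $2^{-n}$. Hence each of the $K$
compatible paths $s,s^{(2)},s^{(4)},\dots,s^{(m/2)}$ weighs at least as much as
$s$. As $s$ ranges over the compatible paths in $N$, no path is listed twice:
$t$ is the last turn of $s^{(t)}$ before time $m$, and $s$ is recovered by
undoing the added turns. Summing over $s$ gives $K\,\P_y(N)\le1$. This proves
\eqref{DN}, and with it the second claim in \eqref{claims}. \qed

\end{document}
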